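\documentclass[aps,pre,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\Li}{\operatorname{Li}_2}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ha}{\hat\alpha}
\begin{document}

\title{Exact four-body terms of the surface tension, Tolman length and
bending rigidities of hard spheres at a curved wall}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper extends the exact surface thermodynamics of the hard sphere (HS)
fluid at a curved hard wall to the four-body term. At every order in the
activity, the surface tension and its first two curvature corrections are
shown to be Mayer integrals of four measures of the convex hull of a cluster.
All four integrals are evaluated analytically for four HS. This gives the
surface tension, the adsorption and both rigidity constants to fourth order
in density, and the fluid-wall Tolman length to second order,
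$\delta_\infty\doteq0.34299\rho_b-0.19278\rho_b^2$.
\end{abstract}
\maketitle

\section{Introduction}

A fluid next to a curved substrate has a surface tension that depends on the
curvature. Even for hard spheres (HS) at a hard wall, what we know about this
dependence comes mostly from simulations and from approximations such as
scaled particle, density functional and morphometric theories \cite{Konig}.
Few-body systems supply exact low-density coefficients with which to test them.

So far these coefficients stop at three particles. The planar series goes back
to Bellemans \cite{Bellemans}. Urrutia and Castelletti \cite{UC} used the
solution for three HS in a spherical pore \cite{U11} to obtain the curvature
dependence to third order in density, and hence the Tolman length to first
order. The bending rigidity, which morphometric theory sets to zero, was later
shown to be nonzero and was found to second order \cite{U14,HG}. At fourth
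order the planar term has been estimated by Monte Carlo integration
\cite{Yang,DLR}. For the curvature terms we know only of fits \cite{U14}.

Here we complete the fourth order. We first express the curvature expansion
through the convex hull of a Mayer cluster, which removes the wall from the
problem. We then evaluate the resulting integrals for four HS and apply them
to the many-body fluid.

\section{Grand potential of the open system at a curved wall}

The HS diameter is the unit of length, $\beta$ is the inverse temperature and
$z$ is the activity. Let $e_{ij}=1+f_{ij}=\Theta(r_{ij}-1)$, and let $\phi_n$
be the sum of the connected Mayer graphs on $n$ points. Define
\begin{equation}
\av{X}_n=\frac1{n!}\int\phi_nX\,d\mathbf r_2\cdots d\mathbf r_n,\qquad
\av{X}=\sum_n\av{X}_nz^n .
\end{equation}
By Penrose's inequality \cite{Penrose}, $|\phi_n|$ is at most the number of
spanning trees of the overlap graph. Thus
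$\int|\phi_n|\le n^{n-2}(4\pi/3)^{n-1}$, and a cluster has diameter $d<n$.
The series converges absolutely for $|z|<3/(4\pi e)$ whenever $X$ is bounded
by a polynomial in $n$ and $d$.

As in Ref.~\cite{UC}, the dividing surface bounds the region accessible to the
centers. Its radius is $R>0$ for a cavity and $R<0$ for a fluid outside a
sphere. Let $B_i$ be the ball of radius $|R|$ about $\mathbf r_i$. Integrating
over the position of each cluster gives the excess grand potential per unit area,
\begin{equation}
\beta\gamma(R)=\frac{\av{\frac{4\pi}3R^3-W}}{4\pi R^2},\qquad
W=\begin{cases}|\bigcap B_i|,&R>0,\\-|\bigcup B_i|,&R<0.\end{cases}
\label{gam}
\end{equation}
Let the convex hull of the cluster have volume $\mathsf V$, area $\mathsf S$,
edge lengths $\ell_e$ and exterior dihedral angles $\alpha_e$. Put
$\mathsf M=\frac12\sum\ell_e\alpha_e$ and $\mathsf N=\sum\ell_e^3\alpha_e$.
A segment has $\alpha=2\pi$, and a triangle has $\alpha=\pi$ and two faces.
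We claim that, for points in general position,
\begin{equation}
W=\tfrac{4\pi}3R^3-\mathsf MR^2+\mathsf SR-\mathsf V+\mathsf N/24+o(1).
\label{W}
\end{equation}
The leading terms are known in geometry \cite{Csikos}. We also need the
constant term and a uniform bound.

Take $\mathbf r_1=0$ and $|R|>2d$. In polar coordinates
\[
W=\tfrac13\int d\mathbf u\,\min_i\Bigl[\mathbf r_i\cdot\mathbf u
+R\sqrt{1-|\mathbf r_i\times\mathbf u|^2/R^2}\Bigr]^3 .
\]
The minimizing index is that of $\mathbf r_i\cdot\mathbf u$, except in bands of
width $O(d/|R|)$ around the circles $\mathbf u\perp\mathbf r_{ij}$. Inside a
band the two choices differ by $O(|R|d^2)$. Expanding in $1/R$ therefore leaves
a remainder $O(n^2d^3)$ after the term linear in $R$. This bound is trivial for
$|R|\le2d$. The limiting contribution of a band is quadratic in its
displacement, so the remainder has the same limit for $R\to\pm\infty$.

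It now suffices to identify the coefficients for the union. Once $|R|$ exceeds
the circumradii of all Delaunay tetrahedra, Edelsbrunner's angle-weighted
formula \cite{Edels} reads
\begin{equation}
\Bigl|\bigcup B_i\Bigr|=\mathsf V+\mathrm{const}\,|R|^3
-\sum_{\rm edges}\frac{\pi+\alpha_e}{2\pi}V_2+\frac12\sum_{\rm faces}V_3 .
\label{Ed}
\end{equation}
The sums run over the hull, and the cubic term comes from its vertices.
The intersections of two and three balls have volumes \cite{Powell}
\begin{equation}
V_2=\pi\Bigl(\tfrac43|R|^3-R^2\ell+\tfrac{\ell^3}{12}\Bigr),\quad
V_3=\sum_{\rm sides}\mathcal V,\quad
\mathcal V=\frac{2\ell}3\int_{p_0}^\infty
\frac{(R^2-r^2)_+^{3/2}}{r^2}\,dp .
\label{V3}
\end{equation}
Here $r^2=p^2+\ell^2/4$, and $p_0$ is the distance from the side to the
circumcenter, counted positive toward the third vertex. For large $|R|$,
$\mathcal V=V_2/2+\mathrm{const}\,|R|^3+\ell p_0|R|+O(1/R)$, and
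$\sum\ell p_0$ is twice the area of the face. Equation~(\ref{Ed}) then gives
Eq.~(\ref{W}). For $n\le3$ ordinary inclusion-exclusion does the same.

Write $\gamma(R)/\gamma_\infty=1+2\delta_\infty/R+\delta_{\mathsf k}/R^2+o(R^{-2})$.
Dominated convergence in Eq.~(\ref{gam}) yields
\begin{equation}
\beta\gamma_\infty=\frac{\av{\mathsf M}}{4\pi},\qquad
\beta\gamma_\infty\delta_\infty=-\frac{\av{\mathsf S}}{8\pi},\qquad
\beta\gamma_\infty\delta_{\mathsf k}=\frac{\av{\mathsf V-\mathsf N/24}}{4\pi}.
\label{all}
\end{equation}
The bending and Gaussian rigidities obey
$2k+\bar k=\gamma_\infty\delta_{\mathsf k}$, and $k/2$ is the coefficient of
$R^{-2}$ at a cylinder. For a cylinder the same argument applies to discs about
the projected points. The $1/|R|$ term of their union is
$-\sum\ell_\perp^3/24|R|$, summed over the sides of the projected hull. An edge
becomes such a side with probability $\alpha_e/\pi$, whatever its inclination,
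and the mean of $(\ell_\perp/\ell_e)^3$ is $3\pi/16$. Therefore
\begin{equation}
\beta k=-\frac{\av{\mathsf N}}{128\pi},\qquad
\beta(2k+3\bar k)=\frac{3\av{\mathsf V}}{4\pi}.
\label{rig}
\end{equation}
Equations (\ref{all}) and (\ref{rig}) hold to all orders for $|z|<3/(4\pi e)$.

\section{The cluster of four HS}

From now on the balls $B_i$ have unit radius.

\subsection{Volume}

Let $G$ be the Gram matrix of $\mathbf r_{12},\mathbf r_{13},\mathbf r_{14}$.
The integration measure is $2\pi^2dG/\sqrt{\det G}$ in three dimensions and
$2\pi^4dG$ in four. Since $\mathsf V=\sqrt{\det G}/6$, we have
$\av{\mathsf V}_4=b_4/6\pi^2$, where $b_4=-B_4/3+3B_2B_3-16B_2^3/3$ is the bulk
cluster integral in \emph{four} dimensions. The virial coefficients there are
\cite{CM} $B_2=\pi^2/4$, $B_3/B_2^2=\frac43-\frac{3\sqrt3}{2\pi}$ and
$B_4/B_2^3=2-\frac{27\sqrt3}{4\pi}+\frac{832}{45\pi^2}$. Hence
\begin{equation}
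\av{\mathsf V}_4=-\pi^2\Bigl(\frac{\pi^2}{192}+\frac{3\sqrt3\pi}{512}
+\frac{13}{810}\Bigr)\doteq-0.980415 .
\label{V4}
\end{equation}

\subsection{Edges}

Fix particles 1 and 2 at distance $\ell=2c$, and put $x=\ell^2$, $D=4-x$ and
$U=B_1\cup B_2$. Let $\theta=\pi-\alpha$ be the dihedral angle at this edge.
The six edges are equivalent, so
\begin{equation}
\av{\mathsf M}_4=\tfrac\pi2K_3,\quad\av{\mathsf N}_4=\pi K_5,\quad
K_j=\int_0^3\ell^jK\,d\ell,\quad
K(\ell)=\int\alpha\,\phi_4\,d\mathbf r_3d\mathbf r_4 .
\end{equation}
The function $K/4\pi$ is the $z^4$ term of the truncated pair density of two HS
touching a planar wall, the correlation that enters the sum rule of
Ref.~\cite{HvS}. Without the weight $\alpha$ this is the problem of Nijboer and
van Hove \cite{NvH}. We treat it with integration-by-parts identities, in the
manner used for Feynman integrals \cite{CT}.

Separating the bond 34 gives
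\begin{align*}
\phi_4={}&e_{12}(e_{13}e_{23}-1)(e_{14}e_{24}-1)-(f_{13}+f_{23})(f_{14}+f_{24})\\
&+f_{34}\bigl[e_{12}(e_{13}e_{23}e_{14}e_{24}-1)-(e_{13}e_{14}-1)-(e_{23}e_{24}-1)\bigr].
\end{align*}
In the first line $\alpha$ averages to $\pi/2$. For the second, define
\[
8\pi F(\ell)=\int\alpha\,\Theta(1-r_{34})\,
[1_U(\mathbf r_3)1_U(\mathbf r_4)-1_U(\mathbf r_3)-1_U(\mathbf r_4)]\,
d\mathbf r_3d\mathbf r_4 .
\]
For $\ell\ge3$ the two balls decouple. The average of $\theta$ over the
direction of the axis is then the angle at 1 of the triangle 134. Its mean is
$\pi/3$ when all three bonds are present and $\pi/4$ for the chain 1--3--4.
Thus $8\pi F(3)=2\bigl[\frac{2\pi}3\frac{5\pi^2}6-\frac{3\pi}2(\frac{4\pi}3)^2\bigr]
=-\frac{38}9\pi^3$, and
\begin{equation}
K=\begin{cases}-70\pi^3/9,&\ell<1,\\
\frac\pi2\bigl(|U|^2-\frac{64}9\pi^2\bigr)-8\pi[F(\ell)-F(3)],&\ell>1.\end{cases}
\end{equation}
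With $I_n=\int_1^3\ell^nF''d\ell$, two integrations by parts give
\begin{align}
K_3&=-\tfrac{55333}{20160}\pi^3-\tfrac{2\pi}5(I_5-5I_1+4I_0),\nonumber\\
K_5&=-\tfrac{1022257}{362880}\pi^3-\tfrac{4\pi}{21}(I_7-7I_1+6I_0).
\label{KI}
\end{align}

To find $F''$ we project along the axis 12. The axis and particles 3 and 4
become a triangle, with sides $\sqrt{1-a^2}$ and $\sqrt{1-b^2}$ enclosing the
angle $\theta$ and third side $\sqrt{1-t^2}$. The transverse measure is
$8\pi abt\,da\,db\,dt/w$, where
\begin{gather}
w^2=Q=3-2(a^2+b^2+t^2)+(a+b+t)(b+t-a)(t+a-b)(a+b-t),\nonumber\\
w\,d\theta=a\,da+b\,db-2t\,dt+\frac{b^2-t^2}{1-a^2}a\,da+\frac{a^2-t^2}{1-b^2}b\,db .
\label{dth}
\end{gather}
In the first term of $F$, the axial coordinate of 3 lies in
$[-a,a]\cup[\ell-a,\ell+a]$. That of 4 lies in the same set with $b$ for $a$,
and the two differ by less than $t$. The area of this polygon is continuous in
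$\ell$. Summing over pairs of end points, it equals
\[
\sum\operatorname{sgn}(abt)\,\Theta(c-a)\Theta(c-b)\,(a+b+t-\ell)_+^2
\]
up to terms piecewise linear in $\ell$, the sum being over the eight signs of
$a,b,t$. The slope of the area jumps only where two intervals merge. At
$\ell=2a$, particle 3 is on the circle where spheres 1 and 2 meet, and the jump
is minus the length of the axial section of $U\cap B_3$ through 4. The other two terms of $F$
contribute the same quantity with $B_3$ for $U\cap B_3$ and the opposite sign.
Hence
\begin{equation}
F''=2\int_\ell^3\mathcal I[abt]\,d\ell'+c\nu,\qquad
\mathcal I[f]=\int\frac{\alpha f}w\,da\,db,\qquad
\nu=\frac14\int_{B_3\setminus U}\alpha\,d\mathbf r_4 .
\label{F2}
\end{equation}
Here $\mathcal I$ runs over signed variables in $(-1,1)$ with $a+b+t=\ell$,
$Q>0$ and $a,b<c$. In $\nu$ particle 3 is on the circle just described, and
$\nu=0$ for $\ell>2$.

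The boundary $a=c$ is present only for $\ell=2\cos\chi<2$. On it
$Q=4(1-b^2)-q$, with $q=1+x-2\ell b$. The variable $b$ runs from
$\cos(\chi+\pi/3)$ to $c$ if $\ell<\sqrt3$, and to $\cos(\chi-\pi/3)$ otherwise.
Meanwhile $\alpha$ runs from $\pi$ to $\ha=2\arctan y$, where
$y=\sqrt{(3-x)_+}$. Denote by $\Delta$, $\mathcal A=\ha^2-\pi^2$ and $L_i$ the
increments over this range of $b$, of $\alpha^2$ and of
\[
\lambda_0=\ln(1-b^2),\qquad\lambda_1=\ln\frac{1+b}{1-b},\qquad\lambda_2=\ln q .
\]
Let $\{f\}=\int\alpha f\,db/w$ over the same range, and $m=\{1\}$. Put
$\cos\vartheta=(c-2b)/\sqrt{3-3c^2}$, so that $db/w=d\vartheta/2$ at fixed $c$.
Equation~(\ref{dth}) gives
\begin{equation}
w\,d\theta=\frac{2c-b}{1-b^2}db+\frac{2b-c}{1-c^2}dc,\qquad
d\theta\wedge d\vartheta=\frac{b\,dc\wedge db}{(1-c^2)(1-b^2)} .
\label{edge}
\end{equation}
Differentiating at fixed $\vartheta$, or integrating by parts in $b$, we find
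\begin{gather}
m'=(\ha/y+L_0/2)/D,\qquad m(2)=\pi^2/4,\label{m}\\
16\{Q\}=6Dm+2\ell\ha y+8\Delta-5\ell L_0-(4+x)L_1,\label{Q}\\
\mathcal N\equiv8\int(c^2-b^2)\alpha\,d\theta
=D\mathcal A+6\ell m+2\ha y+\ell L_1+L_0 .
\end{gather}
The term $\ha/y$ is absent for $\ell>\sqrt3$.

\begin{table}
\begin{tabular}{|c|c|c|c|}\hline
&$Z_1$&$Z_2$&$Z_3$\\\hline
$Za$&$bt(1-a^2)$&$\frac x2(b+t)[3-3a^2-(b-t)^2]$&$\frac12Q(3a-\ell)$\\
$Z\ell$&$ab+bt+ta-\ell abt$&$\ell^3\varsigma$&$0$\\
$w\nabla\!\cdot(Z/w)$&$-4abt$&$2x(3-x)$&$5x^2-29x-18+(9+10x)\varsigma-42\ell abt$\\
$Z(\ell-2a)|_{a=c}$&$(3-Q)/4$&$3\ell^3/2$&$-\ell Q/2$\\
$2g(a)$&$0$&$\frac{xa}{1-a^2}$&$\frac{4\ell-(3+x)a}{1-a^2}-2\ell$\\\hline
\end{tabular}
\caption{Vector fields, with $\ell=a+b+t$ and $\varsigma=3-a^2-b^2-t^2$.
The other components follow by cyclic permutation. For each field $ZQ$ is a
polynomial multiple of $Q$, and $Z\theta/w=(b-t)g(a)+(a-t)g(b)$.\label{fields}}
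\end{table}

Next we apply the divergence theorem to $\alpha Z/w$, for the fields of
Table~\ref{fields}. There is no flux through $Q=0$. The term containing
$Z\theta$ is elementary for the following reason. At fixed $a$ and $\ell$,
\[
Q=(1-a^2)[4-q(a)]-q(a)(b-t)^2 ,
\]
so the integral of $b-t$ vanishes unless the constraint $b<c$, that is
$b-t<a$, cuts its interval. Using also the symmetry $a\leftrightarrow b$,
\begin{equation}
\frac d{d\ell}\mathcal I[Z\ell]=\mathcal I[w\nabla\cdot(Z/w)]+\{Z(\ell-2a)\}
+\frac12\int g(b)\frac Qq\,db .
\end{equation}
The last integral is over the boundary $a=c$. For $u_0=\mathcal I[1]$,
$u_1=\mathcal I[\varsigma]$ and $u_2=\mathcal I[Z_1\ell]$ the three identities
become
\begin{align}
\ell u_2'-4u_2+2u_1+2(x-3)u_0&=S_1,\nonumber\\
\ell u_1'+3u_1+2(x-3)u_0&=S_2,\label{sys}\\
42u_2+(10x-12)u_1+5(x-1)(x-9)u_0&=S_3 .\nonumber
\end{align}
The $u_i$ are continuous and vanish at $\ell=3$. The sources vanish for
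$\ell>2$, and otherwise are
\begin{align}
S_1&=\tfrac\ell{64}\bigl[(4+x)(6m+L_1)-2\ell\ha y+5\ell L_0-8\Delta\bigr],\nonumber\\
S_2&=\tfrac32\ell m+\tfrac18L_0-\tfrac{1+x}{4x}L_2-\tfrac\Delta{2\ell},\\
S_3&=\tfrac3{16}\ell Dm+\tfrac x{16}\ha y+\tfrac{12-x}{32}(L_0+\ell L_1)
+\tfrac{x-1}{2x}L_2-\tfrac\Delta\ell-\tfrac{y^2}8 .\nonumber
\end{align}
The field $Z_1$ also turns the volume integral in Eq.~(\ref{F2}) into fluxes
through $a+b+t=\ell$, $a=c$ and $b=c$. This gives
\begin{equation}
F''=\tfrac12u_2+\tfrac\ell2\nu-\tfrac D{128}\mathcal N ,
\label{F3}
\end{equation}
with $\mathcal N=0$ for $\ell>2$.

It remains to determine $\nu$. In coordinates $(X,Y,\zeta)$, place 2 at
$(0,0,c)$ and 3 at $(\varrho,0,0)$, with $\varrho=\sin\chi$. Then $\nu$ is the
integral of $\alpha$ over the quarter $Y,\zeta>0$ of $B_3\setminus U$. Moving
the two spheres gives
\[
\frac{d\nu}{dc}=\frac{\mathcal N}{16}-\frac c\varrho\int_{\partial B_3}\alpha\,dY\wedge d\zeta .
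\]
On $\partial B_3$ at fixed $\zeta$ we have
$2\varrho Y\,d\theta=-(s^2+c^2-\zeta^2)\,ds/s$, where $s$ is the distance to the
axis. Integration by parts in $Y$ yields
\begin{align*}
2\varrho\int\alpha\,dY\wedge d\zeta-\{Q\}
&=\oint\bigl[\tfrac12s^2+(c^2-\zeta^2)\ln s\bigr]d\zeta\\
&=\tfrac\varrho3(1+2c^2)\varphi+\tfrac16(L_1-\Delta)+\tfrac c2L_0-\tfrac{c^3}3(L_0+L_2).
\end{align*}
The contour consists of arcs $s=|\varrho\pm\sqrt{1-\zeta^2}|$, of total angle
$\varphi=\max(\pi/3,\chi+\pi/6)$, and of the arc $s^2=1-b^2$, $\zeta=c-b$.
With Eq.~(\ref{Q}),
\begin{equation}
\nu'=\frac{D\mathcal A}{32}-\frac{\ell(2+x)\varphi}{24\sqrt D}
+\frac{6(2-x)\ha y+8\ell(L_1-\Delta)+6L_0+x^2(L_0+L_2)}{48D},
\label{nu}
\end{equation}
and $\nu(2^-)=\pi^2/16$.

Equations (\ref{m})--(\ref{nu}) reduce the $I_n$ to single integrals, which are
evaluated in Appendix~\ref{A}. Define
\begin{equation}
\alpha_0=\arccos(-\tfrac13),\quad
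\tau=\int_1^3\frac{\ln(4-x)}x\,dx\doteq0.81218327,\quad
\Lambda=128\tau-81\ln^23 ,
\end{equation}
so that $\tau=2\Li(-3)+4\ln2\ln3+\pi^2/6$. Then Eq.~(\ref{KI}) gives
\begin{align}
K_3=-\frac{2\pi}5\Bigl[&\frac{280003}{30240}\pi^2-\frac{261}{896}\alpha_0^2
+\frac\Lambda{315}+\frac{27667}{50400}\sqrt2\alpha_0\nonumber\\
&-\frac{22637}{40320}\ln3+\frac{113}{3200}\sqrt3\pi+\frac{3401}{151200}\Bigr]
\doteq-114.88632,\label{K3}\\
K_5=-\frac{4\pi}{21}\Bigl[&\frac{200543}{7200}\pi^2-\frac{1593}{2560}\alpha_0^2
-\frac\Lambda{50}+\frac{194097}{112000}\sqrt2\alpha_0\nonumber\\
&+\frac{38901}{11200}\ln3-\frac{10089}{7000}\sqrt3\pi-\frac{49093}{72000}\Bigr]
\doteq-163.05076 .\label{K5}
\end{align}

\subsection{Area}

The four faces are equivalent, so $6\av{\mathsf S}_4=\int\phi_4\triangle$,
where $\triangle=\ell s/2$ is the area of the triangle 123 and $s$ is now the
distance from 3 to the axis. Following Rowlinson's treatment of the bulk
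\cite{Powell}, we integrate particle 4 first:
\begin{equation}
\int\phi_4\,d\mathbf r_4=-4\pi\phi_3
+\sum_{\rm cyc}V_2(r_{12})e_{12}(e_{13}e_{23}-1)-e_{12}e_{13}e_{23}V_3 .
\end{equation}
Let $\mathsf s(\chi)=(3\chi-\pi-2\sin2\chi+\frac14\sin4\chi)/8$, a primitive of
$\sin^4\chi$. By Eq.~(\ref{V3}) the three terms contribute
\[
-12\pi\av{\mathsf S}_3,\qquad
-8\pi^2\!\int_1^2\!\ell^3V_2\bigl[\tfrac\pi4-\mathsf s(\chi)\bigr]d\ell,\qquad
-8\pi^2\!\iint\ell^4\frac{(1-r^2)^{3/2}}{r^2}J\,d\ell\,dp .
\]
The condition $p_0<p$ puts 3 inside the circle of radius $r$ through 1 and 2.
Accordingly, $J=\int s^2ds\,d\zeta$ is taken over the part of that disc with
$s>0$ and $r_{13},r_{23}>1$. Set
\[
r=\frac1{2\sin\xi},\qquad\ell=2r\sin(\omega+2\xi),\qquad p=-r\cos(\omega+2\xi).
\]
The conditions $r<1$, $\ell>1$ and $J>0$ become $\pi/6<\xi<\pi/3$ and
$0<\omega<\omega_0=\pi-3\xi$. The domain of $J$ is bounded by three circular
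arcs, and $J=\frac13\oint s^3d\zeta$ gives
\begin{equation}
\tfrac32J=\mathsf s(\chi)+J_0,\qquad
J_0=\int_0^\omega(p+r\cos\omega')^3r\cos\omega'\,d\omega'-\mathsf s(\omega+\xi).
\end{equation}
In the term $\mathsf s(\chi)$, the $p$ integral restores $\mathcal V$ for the
triangle with sides $\ell,1,1$. This equals $V_2$ when $\ell>\sqrt3$. Therefore
\begin{gather}
6\av{\mathsf S}_4=-12\pi\av{\mathsf S}_3-\tfrac{131}{210}\pi^4+8\pi^2(G_1-G_2),\\
G_1=\int_1^{\sqrt3}\ell^3\mathsf s(\chi)(V_2-\mathcal V)\,d\ell,\qquad
G_2=\frac23\iint\ell^4\frac{(1-r^2)^{3/2}}{r^2}J_0\,d\ell\,dp ,\nonumber
\end{gather}
where $\av{\mathsf S}_3=\pi^2(9\sqrt3+16\pi)/192$ \cite{UC}.
Appendix~\ref{B} evaluates $G_1$ and $G_2$ in terms of
$\lambda=\ln(\sqrt2+\sqrt3)$ and
\begin{equation}
\mathcal D_j=\int_{\pi/6}^{\pi/3}\psi_j\,d\chi,\qquad
\psi_j=\arctan\Bigl(j\sqrt{\tfrac34\sec^2\chi-1}\Bigr),
\end{equation}
with $\mathcal D_1\doteq0.309591$ and $\mathcal D_2\doteq0.465037$. The result is
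\begin{align}
\av{\mathsf S}_4=-\frac{4\pi^2}3\Bigl[&\frac{341}{1680}\pi^2
+\frac{117729}{862400}\sqrt3\alpha_0+\frac{1012353}{27596800}\sqrt6
+\frac{30832789}{248371200}\lambda\nonumber\\
&+\frac{193}{3080}\mathcal D_1+\frac{329531}{1576960}\mathcal D_2\Bigr]
\doteq-36.89632 .\label{S4}
\end{align}

\section{The many HS system at a curved wall}

In the present notation, the remaining coefficients of Ref.~\cite{UC} are
\[
\av{\mathsf M}_2=-\tfrac{\pi^2}2,\quad\av{\mathsf M}_3=\tfrac{137\pi^3}{140},\quad
\av{\mathsf N}_2=-\tfrac{2\pi^2}3,\quad\av{\mathsf N}_3=\tfrac{781\pi^3}{378}.
\]
The activity is related to the bulk density by
$z=\rho_b+\frac{4\pi}3\rho_b^2+\frac{47\pi^2}{36}\rho_b^3+\dots$, so the
$\rho_b^4$ term of $\sum_{n\ge2}X_nz^n$ is $X_4+4\pi X_3+\frac{79}{18}\pi^2X_2$.
The adsorption is $\Gamma=-z\,\partial\beta\gamma/\partial z$. Inserting
Eqs.~(\ref{V4}), (\ref{K3}), (\ref{K5}) and (\ref{S4}) in Eqs.~(\ref{all}) and
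(\ref{rig}) thus fixes every coefficient below exactly.

For the planar wall, the four-body cluster integral is
$a_4=K_3/8\doteq-14.36079$, and
\begin{align}
\beta\gamma_\infty&\doteq-\frac\pi8\rho_b^2\Bigl(1+\frac{149\pi}{210}\rho_b
+2.6211\rho_b^2\Bigr)+O(\rho_b^5),\\
\Gamma_\infty&\doteq\frac\pi4\rho_b^2\Bigl(1-\frac{113\pi}{420}\rho_b
+0.5581\rho_b^2\Bigr)+O(\rho_b^5).
\end{align}
Davidchack et al.~\cite{DLR} tabulate the series of $\beta(\gamma_\infty+P/2)$
in $\eta=\pi\rho_b/6$, where $P$ is the pressure. For the $\eta^4$ term they
quote the Monte Carlo estimate $3.82(4)$ of Yang et al. Our value, $3.84224$,
agrees with it. Table~I of Ref.~\cite{U14} lists instead $a_4=-14.3871(6)$,
converted from the data of Ref.~\cite{Yang}. That entry would give $3.49$. It
is incompatible with both numbers, and Eq.~(\ref{K3}) corrects it.

For the spherical wall, write
$\Gamma(R)/\Gamma_\infty=1+2\xi_{\mathsf j}/R+\xi_{\mathsf k}/R^2+\dots$.
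Up to terms $O(\rho_b^3)$, on either side of the wall,
\begin{align}
\delta_\infty&\doteq0.34299\rho_b-0.19278\rho_b^2,&
\delta_{\mathsf k}&\doteq-\tfrac1{18}+0.19933\rho_b-0.03423\rho_b^2,\nonumber\\
\xi_{\mathsf j}&\doteq0.51448\rho_b-0.57670\rho_b^2,&
\xi_{\mathsf k}&\doteq-\tfrac1{18}+0.29899\rho_b-0.17953\rho_b^2 .
\end{align}
The terms up to $\rho_b$ are those of Ref.~\cite{UC}, and the four quadratic
terms are new. They imply
$\gamma_\infty\delta_\infty\propto\eta^3(1+3.1837\eta+\dots)$. The form
$\eta^3(1+1.2\eta)/(1-\eta)^2$ fitted in Ref.~\cite{U14} has $3.2$ in this place.

The rigidities gain two orders:
\begin{align}
\beta k&\doteq\frac{3\eta^2}{16\pi}\Bigl(1-\frac{109}{42}\eta-4.3193\eta^2\Bigr)+O(\eta^5),\\
\beta(2k+3\bar k)&\doteq-0.23406\rho_b^4+O(\rho_b^5).
\end{align}
In particular, $\bar k=-2k/3$ through third order, because fewer than four
points span no volume. The truncated series for $k$ changes sign at
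$\eta\simeq0.27$. A truncation does not prove that the full function does so,
but density functional results place the zero near $0.28$ \cite{Blokhuis,U14}.

\section{Summary}

We have written the surface tension, the Tolman length and the two rigidities
of HS at a hard wall as convergent series of convex-hull measures, and have
evaluated all their four-body terms. Besides elementary constants, the answers
contain one dilogarithm and, for the Tolman length, the two single integrals
$\mathcal D_j$. The partition function of four HS in a small pore was not needed
and is not determined here. The new coefficients give exact fourth-order
conditions that approximate theories of the inhomogeneous HS fluid can be
required to meet.

\appendix
\section{\label{A}}

Here we evaluate the $I_n$. Integrals without limits are over $1<\ell<2$.

\emph{Basic integrals.} For any $f(\ell)$, $\int f'L_i$ is the line integral of
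$\lambda_i\,df$ along a path with two pieces. The first is the segment $b=c$,
$1<\ell<\sqrt3$, where $\lambda_2=0$. The second is the arc
$b=\cos(\chi+\pi/3)$, $-\pi/6<\chi<\pi/3$, where $\lambda_2=\lambda_0+\ln4$.
Let
\[
X_i=\int_1^3x^idx,\qquad E_i=\int_1^3\frac{x^idx}{4-x},\qquad
C_i=2\sqrt3\int_{-\pi/6}^{\pi/3}(2\cos\chi)^{2i}d\chi ,
\]
and $Y_i=\int\ell x^i\ha/y$. Integration by parts gives, for $i\ge0$,
\begin{gather}
(2i+2)\!\int\!\ell x^iL_2=\sum_{j=0}^i(X_j-C_j),\qquad
(2i+2)\!\int\!\ell x^i(L_0-L_2)=E_{i+1}-\ln3,\nonumber\\
(2i+1)\!\int\! x^iL_1=X_i-\sum_{j=0}^i(X_j-C_j)-2E_i-\ln3,\label{el}\\
(2i+1)Y_i=6iY_{i-1}+\sqrt2\alpha_0-E_i .\nonumber
\end{gather}
Also $8\int x^i\Delta/D=E_i+C_i$ for $i\ge-1$, $\int L_2/\ell^3=\frac12\ln3-1$,
and $\mathcal A'=-4\ell\ha/Dy$. The integrals with poles are
\begin{gather}
\int\frac{\ell L_0}D=-\frac{\pi^2}6,\qquad
\int\frac{L_1}D=\frac{\pi^2-\ln^23}4,\qquad
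\int\frac{\ell(L_0-L_2)}D=\frac{\ln^23}4,\label{p1}\\
\int\frac{L_2}\ell=-\frac{\pi^2}{12},\qquad
\int\frac{L_1+\ell(L_0+2L_2)}{x-1}=\frac\tau2-\frac{\pi^2}4 .\label{p2}
\end{gather}

The first two integrals in Eq.~(\ref{p1}) are those of $-2cb$ and $1$ against
$dc\,db/(1-c^2)(1-b^2)$. By symmetry, each is one quarter of the integral over
the ellipse $c^2-cb+b^2<3/4$ with the square $|c|,|b|<1/2$ removed. The square
gives $0$ and $\ln^23$. The ellipse gives
\[
\int_0^\pi\!\cot\chi\,\ln\frac{\sin^2(\chi-\pi/3)}{\sin^2(\chi+\pi/3)}d\chi=-\frac{2\pi^2}3,
\qquad
\int_0^\pi\!\ln\Bigl|\frac{2\sin\chi+\sqrt3}{2\sin\chi-\sqrt3}\Bigr|
\frac{d\chi}{\sin\chi}=\pi^2 .
\]
The third integral in Eq.~(\ref{p1}) is elementary.

For the first integral in Eq.~(\ref{p2}), the variable $\cos\chi/\sin(\chi+\pi/3)$
gives $\frac14\ln^23+2\operatorname{Re}[\Li(e^{i\pi/6}/\sqrt3)-\Li(\sqrt3e^{i\pi/6})]$.
The reflection and inversion formulas evaluate this. The second is the line
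integral of
\[
\ln[\tfrac23(1+b)q]\,d\ln(\ell-1)+\ln[\tfrac23(1-b)q]\,d\ln(\ell+1).
\]
By Abel's five-term relation, the segment contributes
\[
\Li(\tfrac23)-\Li(\tfrac{1+\sqrt3}3)-\Li(\tfrac{1-\sqrt3}3)
=\tfrac12\ln^23-\tfrac12\ln^2(2+\sqrt3).
\]
On the arc use the variable $\tan(\pi/6-\chi/2)$ for the $\lambda_1$ part and
$\sin(\pi/3-\chi)/\sin(\pi/3+\chi)$ for the rest. The arc contributes
\[
\tfrac12\ln^2(2+\sqrt3)-\tfrac34\ln^23-\tfrac{\pi^2}6+2\ln2\ln3
-\tfrac12\Li(\tfrac13)+\tfrac34\Li(-3).
\]
The identity $2\Li(\frac13)+\Li(-3)=-\ln^23$ completes Eq.~(\ref{p2}).

\emph{Values at contact.} At $\ell=1$ we have $L_0=0$, $L_1=-2L_2=2\ln3$,
$\Delta=1$ and $\ha=\alpha_0$. With $\mu=\pi-\vartheta$,
\[
2m(1)=\int_{\pi-\alpha_0}^\pi\bigl[\tfrac12(\pi+\mu)-\arg(1+e^{i\mu}/3)\bigr]d\mu .
\]
For $\epsilon=1-2\cos\mu$ one has $1+\epsilon e^{i\mu}=e^{i\mu}(1-e^{i\mu})$.
Differentiation then proves
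$\operatorname{Re}\Li(-\epsilon e^{i\mu})=\frac12\Li(-\epsilon)+(3\mu-\pi)^2/12$.
Taking $\epsilon=1/3$ gives
\begin{equation}
m(1)=(2\alpha_0^2+\pi^2+\ln^23)/8 .
\end{equation}

To integrate Eq.~(\ref{nu}) we need two more identities,
\[
\int\Bigl(\frac{L_2}D-\frac\ha y\Bigr)=-m(1),\qquad
\int\frac{\ell L_1-2L_0}D=4m(1)-\alpha_0^2 .
\]
They are Stokes' theorem on the boundary $a=c$, applied to $\alpha\,d\psi$ and
to $\alpha\,d[\vartheta(c,b)-\vartheta(b,c)]$. Here $\tan\psi=w/(4c-2b)$, and
Eq.~(\ref{edge}) gives $d\theta\wedge d\psi=2c\,dc\wedge db/(1-c^2)q$. At
$c=1/2$ one has $\psi=\vartheta/2$ and $\vartheta(b,c)=\alpha$. The rest of
Eq.~(\ref{nu}) reduces by parts to Eq.~(\ref{m}) and elementary terms:
\begin{equation}
\nu(1)=\tfrac54m(1)+\tfrac9{32}(\alpha_0^2-\pi^2)+\tfrac{\sqrt2}{24}\alpha_0
-\tfrac{13}{48}\ln3+\tfrac5{48}\sqrt3\pi+\tfrac1{18}.
\end{equation}

The domain of $\mathcal I$ consists of chains 1--3--4--2 with unit bonds and
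$r_{23},r_{14}>1$. In these terms $2\ell u_0=\int\alpha\,dr_{23}\,d\alpha_{23}$.
Schl\"afli's identity $\sum\ell_e\,d\alpha_e=0$ implies
$\partial\alpha_{23}/\partial\ell=\partial\alpha/\partial r_{23}$. Hence, for $\ell<2$,
\[
2(\ell u_0)'=-\frac{\mathcal A}2-\iint\frac{ab\,da\,db}{(1-a^2)(1-b^2)} .
\]
At $\ell=1$ the domain is the triangle $a,b<1/2$, $a+b>0$, where the double
integral vanishes by symmetry. At $\ell=1$ we also have
$\tan\theta=(2/r_{23})\tan(\alpha_{23}/2)$, and
$r_{23}\,d\alpha_{23}=-4d\alpha-d\alpha_{14}$ along $r_{14}=1$. Integration by
parts in $r_{23}$ gives $2u_0=-2\mathcal A-4m-\iint da\,db/(1+a)(1+b)$, and the
last integral is $\ln^23-\tau$. Thus
\begin{equation}
u_0(1)=\tfrac34(\pi^2-2\alpha_0^2-\ln^23)+\tfrac\tau2,\qquad
(\ell u_0)'(1)=\tfrac14(\pi^2-\alpha_0^2).
\end{equation}
Eliminating $u_2$, and then $u_1$, from Eq.~(\ref{sys}) gives
\begin{align}
50\ell u_1={}&5(x-1)(x-9)u_0'+20\ell(5-x)u_0+\tfrac{75}4xm-\tfrac54\ell\ha y\nonumber\\
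&+\tfrac58[(x+6)L_1+7\ell L_0]-\tfrac{5(x-1)}{2\ell}L_2-10\Delta,\label{u1}\\
(\ell u_0)''={}&\ell m'-\frac{(x+3)(L_1+2L_2/\ell)+\ell(5-x)L_0}{2(x-1)(x-9)} .\label{u0}
\end{align}
Equation (\ref{u1}) fixes $u_1(1)$, and the last of Eqs.~(\ref{sys}) fixes $u_2(1)$.

For $\ell>2$ the domain of $\mathcal I$ is symmetric in $a,b,t$. Then $\theta$
averages to $\pi/3$ and $\ell u_0=\pi^2(3-\ell)/3$. Just below $\ell=2$ each of
the two constraints subtracts $\pi^2(2-\ell)/4$, so $(\ell u_0)'(2^-)=\pi^2/6$.
Multiplying Eq.~(\ref{u0}) by $(x-9)/2$ and integrating with
Eqs.~(\ref{el})--(\ref{p2}), we obtain
\begin{equation}
\int_1^3\ell u_0\,d\ell=\tfrac{15}8\alpha_0^2-\tfrac{\pi^2}6+\tfrac34\ln^23-\tau
-\tfrac{\sqrt2}2\alpha_0+\tfrac54\ln3-\tfrac{\sqrt3}4\pi .
\label{Z}
\end{equation}

\emph{The moments.} We have $I_0=-F'(1)$. Differentiation verifies that the
primitive of Eq.~(\ref{F3}) is
\begin{align*}
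F'={}&\tfrac\ell{10}(u_2-u_1)-\tfrac D4\nu-\tfrac x{320}(3Dm+\ell\ha y)
+\tfrac{6+x}{480}D^{3/2}\varphi-\tfrac x{120}\Delta\\
&+\tfrac1{1920}\bigl[\ell(2x^2+3x+24)L_0+(3x^2+4x+24)L_1
+\tfrac2\ell(x^3-24x+24)L_2\bigr],
\end{align*}
of which only the first term survives for $\ell\ge2$. For odd $n$,
Eq.~(\ref{sys}) implies
\begin{equation}
\ell^nu_2=(P_1u_2+P_2u_1)'+\kappa\ell u_0-(P_1S_1+P_2S_2+P_3S_3)/\ell ,
\end{equation}
with the polynomials $P_i(x)$ of Table~\ref{mult}. Insert this in
Eq.~(\ref{F3}). Remove $m$ and $\nu$ by parts with Eqs.~(\ref{m}) and (\ref{nu}),
taking primitives that vanish at $\ell=0$. What is left consists of the values
at contact, Eq.~(\ref{Z}), the basic integrals above, and elementary integrals
of $y^2\ell x^i$ and $x^i\varphi\,d\chi$. Collecting them gives Table~\ref{mom}.

\begin{table}[h]
\begin{tabular}{|c|c|c|c|}\hline
$n$&1&5&7\\\hline
$N$&90&2100&27000\\
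$NP_1$&$-21,15$&$3675,-462,-315,210$&$224175,-25158,-9135,-2940,2250$\\
$NP_2$&$6,-10$&$-1050,-3368,-570,-60$&$-64050,-206312,-33330,-4960,-500$\\
$NP_3$&$-2$&$350,-66,-60$&$21350,-3594,-1740,-700$\\
$\kappa$&$4/9$&$388/105$&$11996/675$\\\hline
\end{tabular}
\caption{Coefficients of $1,x,x^2,\dots$ in the multipliers, with common
denominator $N$.\label{mult}}
\end{table}

\begin{table}[h]\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|cccccccc|}\hline
&$\pi^2$&$\alpha_0^2$&$\ln^23$&$\tau$&$\sqrt2\alpha_0$&$\ln3$&$\sqrt3\pi$&$1$\\\hline
$I_0$&$\frac{127}{4480}$&$\frac{1041}{4480}$&$\frac3{280}$&$\frac8{105}$
&$\frac{107}{3360}$&$-\frac{737}{3360}$&$\frac9{160}$&$\frac{19}{560}$\\
$I_1$&$\frac{33827}{241920}$&$\frac{1623}{8960}$&$\frac{159}{560}$&$-\frac{64}{315}$
&$\frac{47}{2240}$&$-\frac{337}{6720}$&$\frac1{64}$&$\frac{631}{30240}$\\
$I_5$&$\frac{26731}{8960}$&$-\frac{2823}{8960}$&$\frac{627}{560}$&$-\frac{32}{35}$
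&$\frac{53069}{100800}$&$\frac{2629}{40320}$&$-\frac{357}{3200}$&$-\frac2{225}$\\
$I_7$&$\frac{11186621}{806400}$&$-\frac{13413}{17920}$&$\frac{9921}{2800}$&$-\frac{6992}{1575}$
&$\frac{27021}{16000}$&$\frac{2663}{600}$&$-\frac{93487}{56000}$&$-\frac{1117903}{1512000}$\\\hline
\end{tabular}
\caption{The moments $I_n$ as linear combinations of eight constants.\label{mom}}
\end{table}

\section{\label{B}}

For the triangle with sides $\ell,1,1$, Eq.~(\ref{V3}) gives
\[
V_2-\mathcal V=\tfrac43(\psi_1+\psi_2)-\ell(1-\tfrac x{12})\ha+\frac{\ell(x-2)y}{6D},
\]
where $d\psi_1=-d\ell/y$ and $d\psi_2=-2d\ell/Dy$. The primitive of
$\ell^3(V_2-\mathcal V)$ that vanishes at $\ell=\sqrt3$ is
\[
\mathcal W=\bigl(\tfrac{x^2}3-\tfrac{2147}{280}\bigr)\psi_1
+\bigl(\tfrac{x^2}3+\tfrac{248}{35}\bigr)\psi_2
-\ell\bigl(\tfrac{x^2}5-\tfrac{x^3}{84}\bigr)\ha
-\ell y\bigl(\tfrac{x^2}{42}+\tfrac{29x}{140}+\tfrac{11}8\bigr).
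\]
Then $G_1=\frac{9\sqrt3}{64}\mathcal W(1)+\int_{\pi/6}^{\pi/3}\mathcal W\sin^4\chi\,d\chi$.
The constant Fourier modes multiplying $\psi_j$ give the $\mathcal D_j$. All
other terms reduce by parts to the elementary integrals
$\int_1^{\sqrt3}v^{2j}dv/\sqrt{v^2-1}$, with $v=2\sin\chi$. We find
\begin{align}
G_1={}&\tfrac{779}{280}\mathcal D_2-\tfrac{6161}{2240}\mathcal D_1
+\sqrt3\bigl(\tfrac9{128}\pi-\tfrac{117729}{862400}\alpha_0\bigr)\nonumber\\
&+(2250211333\,\lambda-1481995401\sqrt6)/1986969600 .
\end{align}

In $G_2$ we use $d\ell\,dp=2r\,dr\,d\omega$ and put $\sigma=r^2=1-h^2$. The
$\omega$ integration is elementary and leaves
$G_2=\frac13\int_0^{\sqrt{2/3}}h^4H\,dh$, with
\begin{align*}
H={}&\tfrac32\omega_0^2(5\sigma^3-\sigma)
+\tfrac14\omega_0\sin2\xi\,(90\sigma^3+15\sigma^2+6\sigma-6\sigma^{-1}+\sigma^{-2})\\
&+\tfrac1{128}(2160\sigma^2+180\sigma+600-3\sigma^{-1}-288\sigma^{-2}
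+72\sigma^{-3}-\sigma^{-5}).
\end{align*}
Let $\varepsilon=\sqrt{4\sigma-1}$, so that $d\xi=h\,dh/\sigma\varepsilon$.
Integrate the $\omega_0^2$ term by parts, and reduce the coefficient of
$\omega_0$ with
\[
d(h\varepsilon\sigma^j)=[8(j+1)\sigma^{j+1}-5(2j+1)\sigma^j+2j\sigma^{j-1}]\,dh/\varepsilon .
\]
The irreducible forms are $dh/\sigma\varepsilon=d\psi_1(\xi)$ and
$2dh/\varepsilon=d\psi_2(\xi)$. A last integration by parts gives
\begin{equation}
G_2=\tfrac{673837}{225280}\mathcal D_2-\tfrac{9461}{3520}\mathcal D_1
+\tfrac{1132369}{901120}\lambda-\tfrac{13420057}{18923520}\sqrt6 .
\end{equation}

\begin{thebibliography}{99}
\bibitem{Konig}P.-M. K\"onig, R. Roth, and K. R. Mecke, Phys. Rev. Lett. \textbf{93}, 160601 (2004).
\bibitem{Bellemans}A. Bellemans, Physica \textbf{28}, 493 (1962).
\bibitem{UC}I. Urrutia and G. Castelletti, arXiv:1203.2145 (2012).
\bibitem{U11}I. Urrutia, J. Chem. Phys. \textbf{135}, 024511 (2011); erratum \textbf{135}, 099903 (2011).
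\bibitem{U14}I. Urrutia, Phys. Rev. E \textbf{89}, 032122 (2014); values quoted from arXiv:1311.5176.
\bibitem{HG}H. Hansen-Goos, J. Chem. Phys. \textbf{141}, 171101 (2014).
\bibitem{Yang}J. H. Yang, A. J. Schultz, J. R. Errington, and D. A. Kofke, J. Chem. Phys. \textbf{138}, 134706 (2013).
\bibitem{DLR}R. L. Davidchack, B. B. Laird, and R. Roth, Mol. Phys. \textbf{113}, 1091 (2015); arXiv:1410.0387, Table I.
\bibitem{Penrose}O. Penrose, in \emph{Statistical Mechanics: Foundations and Applications}, edited by T. Bak (Benjamin, New York, 1967).
\bibitem{Csikos}I. Gorbovickis, Geom. Dedicata \textbf{162}, 95 (2013); B. Csik\'os, arXiv:1712.07892.
\bibitem{Edels}H. Edelsbrunner, Discrete Comput. Geom. \textbf{13}, 415 (1995).
\bibitem{Powell}M. J. D. Powell, Mol. Phys. \textbf{7}, 591 (1964); J. S. Rowlinson, \emph{ibid.} \textbf{7}, 593 (1964).
\bibitem{CM}N. Clisby and B. M. McCoy, J. Stat. Phys. \textbf{114}, 1343 (2004).
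\bibitem{HvS}J. R. Henderson and F. van Swol, Mol. Phys. \textbf{51}, 991 (1984).
\bibitem{NvH}B. R. A. Nijboer and L. van Hove, Phys. Rev. \textbf{85}, 777 (1952).
\bibitem{CT}K. G. Chetyrkin and F. V. Tkachov, Nucl. Phys. B \textbf{192}, 159 (1981).
\bibitem{Blokhuis}E. M. Blokhuis, Phys. Rev. E \textbf{87}, 022401 (2013).
\end{thebibliography}
\end{document}
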